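# An exact flux law for the magnetic Robin Laplacian outside an arbitrary smooth obstacle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Helffer, Kachmar and Nicoleau proved a flux-dependent three-term expansion for the lowest eigenvalue of the magnetic Robin Laplacian outside a disc in a strong field. We extend it to every smooth obstacle. We then show that the low-lying eigenvalues obey an exact cosine law in the flux, with an asymptotically explicit phase. For every obstacle, the ground state energy therefore has exactly one minimum and one maximum per flux quantum, and we locate them. For generic obstacles we compute the exponentially small oscillation with its prefactor, also for the magnetic Steklov eigenvalue.

## 1. Introduction

### 1.1 Setting

Let $K\subset\mathbb R^2$ be the compact region bounded by a $C^\infty$ Jordan curve of length $L$, and let $\Omega=\mathbb R^2\setminus K$. Let $s\in\mathbb T=\mathbb R/L\mathbb Z$ be counterclockwise arc length, $D=-i\partial_s$, and $\kappa$ the curvature, with $\int\kappa=2\pi$.

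Let $\operatorname{curl}\mathbf F=b>0$ in $\Omega$ and $\Phi=\frac1{2\pi}\oint_{\partial K}\mathbf F\cdot d\mathbf x$. For $\gamma\in\mathbb R$, let $\mu_1\le\mu_2\le\cdots$ be the min-max values of the form
$$\|(-i\nabla-\mathbf F)u\|^2_{\Omega}+\gamma\sqrt b\,\|u\|^2_{\partial\Omega}.$$
The lowest Steklov eigenvalue is $\lambda(b,\Phi)=\inf\|(-i\nabla-\mathbf F)u\|_\Omega^2/\|u\|^2_{\partial\Omega}$.

Let $\mathfrak m(y)$ be the lowest eigenvalue of $\mathfrak h_y=-\partial_\tau^2+(\tau-y)^2$ on $\mathbb R_+$ with $\psi'(0)=\gamma\psi(0)$. It is simple and analytic, with $\mathfrak m(-\infty)=+\infty$ and $\mathfrak m(+\infty)=1$. Its minimum $\Theta<1$ is attained at a unique point $\xi>0$ [K, FLRV]. Let $\varphi>0$ be the normalized ground state of $\mathfrak h=\mathfrak h_\xi$, and put
$$q=\varphi(0)^2=\Theta'(\gamma),\qquad k=\xi q,\qquad \mathcal C=\tfrac13(1-\gamma\xi)q .$$

### 1.2 Previous results

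The main theorem of Helffer, Kachmar and Nicoleau [HKN, Theorem 1.1] states that, **if $K$ is the unit disc**, there are constants $\mathcal C_0(\gamma),\mathcal C_1(\gamma)$ such that
$$\mu_1=\Theta b+\mathcal C\sqrt b+k\min_{m\in\mathbb Z}\big[(m-\Phi-\xi\sqrt b-\mathcal C_0)^2+\mathcal C_1\big]+O(b^{-1/2}).\tag{1.1}$$
This extends Neumann results of [FH, FS]. Finer results for the interior Neumann disc are in [HL, LS].

For other shapes, the closest results concern bounded domains.

- Fahs, Le Treust, Raymond and Vũ Ngọc [FLRV] reduce the Robin problem to a boundary operator. The error in their main theorem is $O(1)$ in our units, which is the size of the flux term in (1.1). They also discuss the critical case $\mathcal C(\gamma)=0$.
- Bonnaillie-Noël, Hérau and Raymond [BHR] compute the exponentially small gap $\mu_2-\mu_1$ for $\gamma=0$ and two symmetric non-degenerate curvature wells. They remark that their strategy extends to holes and to more wells. Helffer, Kachmar and Sundqvist [HKS] treat three symmetric wells.
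- For the Steklov problem, [HKN2] gives two terms and, for a single well, the first gap. Neither depends on the flux.

### 1.3 New results

Set
$$\mathcal C_0=\frac{\mathcal C+\gamma}{2\xi},\qquad \mathcal C_2=\frac{1-3\xi q-4\gamma\xi}{6\xi},\qquad m_*=\min_{\mathbb T}(\mathcal C\kappa),\qquad V=\frac{\mathcal C\kappa-m_*}{k}\ge0,$$
$$\phi_b=L\xi\sqrt b+2\pi\mathcal C_0+\mathcal C_2\int_0^LV\,ds,\qquad \hbar=b^{-1/4},\qquad h=\hbar^2 .$$
The constant $\mathcal C_1(\gamma)$ is defined in (2.2). Estimates are for $b\to\infty$, uniformly in $\Phi$. Except in Corollary 3(b), they are also locally uniform in $\gamma$.

**Theorem 1 (three terms for every obstacle).** Let $e_j$ be the $j$-th eigenvalue on $L^2(\mathbb T)$ of
$$\mathsf H_b=k\Big[\Big(D-\frac{2\pi\Phi}L-\xi\sqrt b-\mathcal C_0\kappa\Big)^2+\mathcal C_1\kappa^2\Big]+\mathcal C\sqrt b\,\kappa .$$
For every $K$ and every fixed $j$,
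$$\mu_j=\Theta b+e_j+O\big(b^{-1/2}+\|V''\|_\infty^{3/4}\,b^{-1/8}\big).$$

For the unit disc $V=0$. The case $j=1$ is then (1.1), with the same remainder and with $\mathcal C_0$ in closed form.

For most obstacles the flux effect is smaller than every power of $b$, and the next theorem resolves it. Let $\Sigma$ be the spectrum of the Hill operator $H=\hbar^2D^2+V$ on $L^2(\mathbb R)$. Let $\Delta^H(z)$ be half the trace of the monodromy matrix of $H\psi=z\psi$ over $[0,L]$. Put
$$d=\operatorname{dist}(z,\Sigma),\qquad \eta(z)=\hbar\,\frac{\sqrt{|z|+d}}{d}.$$

**Theorem 2 (exact flux law).** Let $K$ be arbitrary and $M\ge1$. For large $b$ there are holomorphic functions $\Delta_b,\Psi_b$ on $\{|z|<M\}$, real on the real axis and independent of $\Phi$, with the following properties.

1. The number $\Theta b+\sqrt b\,(m_*+kz)$ is an eigenvalue if and only if
$$\Delta_b(z)=\cos\big(2\pi\Phi+\Psi_b(z)\big).\tag{1.2}$$
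Its multiplicity is the order of the root $z$.
2. $\Psi_b(z)=\phi_b-\mathcal C_2Lz+O(b^{-1/4})$.
3. There is $\eta_0>0$, independent of $b$, such that $\Delta_b(z)=\Delta^H(z)\big(1+O(\eta(z))\big)$ whenever $\eta(z)\le\eta_0$.

Equation (1.2) has no remainder. No symmetry or non-degeneracy is assumed.

**Corollary 3.** For every $K$ and $\gamma$, and for large $b$:

(a) The function $\Phi\mapsto\mu_1$ has exactly one minimum and one maximum on $\mathbb R/\mathbb Z$, and is strictly monotone between them. Modulo $1$,
$$\Phi_{\min}=-\frac{\phi_b}{2\pi}+O(b^{-1/4}),\qquad \Phi_{\max}=\frac12-\frac{\phi_b}{2\pi}+O(b^{-1/4}).$$

(b) If $K$ is a disc or $\mathcal C(\gamma)=0$, then $\max_\Phi\mu_1-\min_\Phi\mu_1$ has a positive limit. In all other cases it lies between $e^{-Cb^{1/4}}$ and $e^{-cb^{1/4}}$ for some $C,c>0$.

For the sharp amplitude we assume:

**(W)** $K$ is invariant under a rotation by $2\pi/N$, where $N\ge1$. The function $V$ vanishes exactly on $(L/N)\mathbb Z$, and $\omega:=\sqrt{V''(0)/2}>0$.

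When $\mathcal C\neq0$, the case $N=1$ is the generic one, and $N=2$ includes non-circular ellipses. Put
$$S=\int_0^{L/N}\sqrt V\,ds,\qquad \log\ell=\lim_{\delta\to0}\Big(\log\delta+\frac\omega2\int_\delta^{L/N-\delta}\frac{ds}{\sqrt V}\Big).$$

**Theorem 4 (sharp oscillation).** Assume (W) and fix an integer $n\ge0$. There is a number
$$\mu^{(n)}(b)=\Theta b+m_*\sqrt b+(2n+1)k\omega b^{1/4}+o(b^{1/4}),$$
independent of $\Phi$, such that $\mu_{nN+1},\dots,\mu_{nN+N}$ are, up to order,
$$\mu^{(n)}(b)-\frac{4k\omega^{3/2}\ell}{\sqrt\pi}\,\frac{(-2\omega\ell^2)^n}{n!}\,b^{\frac38+\frac n4}e^{-Sb^{1/4}}\Big[\cos\frac{2\pi(\Phi+m)+\phi_b}{N}+o(1)\Big],\quad 0\le m<N .$$

For $\gamma=0$, $n=0$ and an ellipse, this is the exterior counterpart of the formula in [BHR].

Define $\hat\alpha\approx0.5409$ by $\Theta(-\hat\alpha)=0$. At $\gamma=-\hat\alpha$ one has $\xi=\hat\alpha$ and $V=\frac{1+\hat\alpha^2}{3\hat\alpha}(\kappa-\min\kappa)$.

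**Corollary 5 (Steklov).** Assume (W) for this $V$. There is $\lambda_*(b)$, independent of $\Phi$, such that
$$\lambda(b,\Phi)=\lambda_*(b)-\frac{4\hat\alpha\omega^{3/2}\ell}{\sqrt\pi}\,b^{-1/8}e^{-Sb^{1/4}}\Big[\max_{m\in\mathbb Z}\cos\frac{2\pi(\Phi+m)+\phi_b^{\rm St}}N+o(1)\Big],$$
where $\phi_b^{\rm St}=L\hat\alpha\sqrt b+\frac{1-2\hat\alpha^2}{6}\big(\hat\alpha^{-1}\int_0^LV-2\pi\big)$.

**Method.** As in [BHR, FLRV], we reduce to the boundary by a Schur complement. We then fix the energy and solve for the *complex flux*. In a strip of width of order $b^{1/4}$ there are exactly two solutions modulo $1$, which gives (1.2). Locating them up to $o(1)$ determines the exponentially small effects at real flux. Complex quasi-momentum is a classical tool for periodic operators [Ko, CT].

## 2. The half-line coefficients

Write $x=\tau-\xi$, let $\delta_0$ be the Dirac mass at $\tau=0$, and set
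$$W_1=x\tau^2-2x^2\tau+\tfrac12\delta_0,\qquad W_{11}=4x\tau-\tau^2,\qquad W_2=\tfrac14\tau^4-2x\tau^3+3x^2\tau^2-\tfrac14 .$$
We understand $\mathfrak h$ in the form sense, so $\mathfrak h\psi=-\psi''+x^2\psi+(\gamma\psi(0)-\psi'(0))\delta_0$. Let $\mathsf R$ be its reduced resolvent at $\Theta$, and put
$$\varphi_0=\varphi,\qquad\varphi_1=\mathsf R(2x\varphi),\qquad\varphi_2=\mathsf R(2x\varphi_1),\qquad\varphi_3=-\mathsf R(W_1\varphi).\tag{2.1}$$
These are real Schwartz functions on $[0,\infty)$, and $\varphi_1,\varphi_2,\varphi_3\perp\varphi$. Define $\mathcal C_1$ by
$$k(\mathcal C_0^2+\mathcal C_1)=\langle W_2\varphi+W_1\varphi_3,\varphi\rangle.\tag{2.2}$$

**Lemma 6.** We have $\langle x\varphi,\varphi\rangle=0$, $\langle W_1\varphi,\varphi\rangle=\mathcal C$, and
$$1-2\langle x\varphi,\varphi_1\rangle=k,\qquad-2\langle x\varphi,\varphi_2\rangle=2k\mathcal C_2,\qquad\langle W_{11}\varphi,\varphi\rangle+2\langle W_1\varphi,\varphi_1\rangle=-2k\mathcal C_0 .$$

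*Proof.* We use moment identities in the manner of [BS]. Let $\psi$ be the positive normalized ground state of $\mathfrak h_y$. In this proof $x=\tau-y$, and
$$I_j=\int x^j\psi^2,\qquad \mathfrak q=\psi(0)^2=\partial_\gamma\mathfrak m,\qquad \mathfrak d=\gamma^2+\mathfrak m-y^2 .$$
Integrate the derivative of $g\,(\psi'^2-(x^2-\mathfrak m)\psi^2)-g'\psi\psi'+\frac12g''\psi^2$ for $g=1$ and $g=x^2$. This gives
$$2I_1=\mathfrak q\mathfrak d,\qquad 6I_3-4\mathfrak mI_1=\mathfrak q\,(y^2\mathfrak d+2\gamma y+1).$$
Hence $\mathfrak m'=-2I_1=-\mathfrak q\mathfrak d$. At $y=\xi$ we get $I_1=\mathfrak d=0$, $\mathfrak d'=-2\xi$, and $\mathfrak q'=\partial_\gamma\mathfrak m'=-q(q+2\gamma)$. Therefore
$$\mathfrak m''(\xi)=2k,\qquad \mathfrak m'''(\xi)=2q(1-3\xi q-4\gamma\xi)=12k\mathcal C_2 .$$
Perturbation theory for $\mathfrak h_{\xi+p}=\mathfrak h-2p(\tau-\xi)+p^2$ identifies $\mathfrak m''(\xi)/2$ and $\mathfrak m'''(\xi)/6$ with the first two expressions displayed in the lemma.

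Since $x\tau^2-2x^2\tau=y^2x-x^3$,
$$\langle W_1\psi,\psi\rangle=\tfrac12\mathfrak q+y^2I_1-I_3=\tfrac13\mathfrak q\,\big[1-\gamma y+(y^2-\mathfrak m)\mathfrak d\big].$$
At $y=\xi$ this equals $\mathcal C$, and its derivative is $-q(\mathcal C+\gamma)=-2k\mathcal C_0$. There $\partial_yW_1=W_{11}$ and $\partial_y\psi=\varphi_1$, which gives the last identity. ∎

**Lemma 7.** There is $c>0$ such that, for all $p\in\mathbb R$ and all $v\perp\varphi$ in the form domain,
$$\langle(\mathfrak h_{\xi+p}-\Theta)v,v\rangle-4|\langle v,x\varphi\rangle|^2\ge c\|v\|^2 .$$

*Proof.* We have $2x\varphi=(\mathfrak h-\Theta)\varphi_1$. The Cauchy–Schwarz inequality for $\mathfrak h-\Theta$ and Lemma 6 give
$$4|\langle v,x\varphi\rangle|^2\le(1-k)\langle(\mathfrak h-\Theta)v,v\rangle.$$
Since $k>0$ and $\Theta$ is simple, the left side of the lemma is coercive in the form norm at $p=0$, hence also for small $|p|$.

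For $p\ne0$, the left side equals $\langle(\mathfrak h_{\xi+p}-\Theta)\tilde v,\tilde v\rangle$ with $\tilde v=v+2p^{-1}\langle v,x\varphi\rangle\varphi$. It is therefore at least $(\mathfrak m(\xi+p)-\Theta)\|v\|^2$, which covers the remaining $p$. ∎

## 3. Reduction to the boundary at complex flux

### 3.1 The form

Assume $0\in\operatorname{int}K$. Let $(s,t)$ be tubular coordinates in a collar $0\le t\le t_0$ where $\frac12\le1+t\kappa\le2$. Choose a smooth map $\sigma:\overline\Omega\to\mathbb T$ with bounded gradient, and a real potential $\mathbf F_0$ with curl $b$, such that in the collar
$$\sigma=s,\qquad \mathbf F_0\cdot d\mathbf x=\big(b(t+\tfrac12\kappa t^2)-\xi\sqrt b\big)\,ds .$$
To construct $\sigma$, correct $\frac L{2\pi}\arg\mathbf x$ by a real function. To construct $\mathbf F_0$, correct $\frac b2\mathbf x^\perp+\text{const}\cdot\nabla\arg\mathbf x$ by the gradient of a real function. In both cases cut that function off in $t$.

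Let $\mathcal V$ be the space with norm $\|u\|_{\mathcal V}^2=\|h(-i\nabla-\mathbf F_0)u\|^2+\|u\|^2$. For smooth $\alpha:\mathbb T\to\mathbb C$ and $z\in\mathbb C$, put
$$\nabla_\alpha=-i\nabla-\mathbf F_0-\alpha(\sigma)\nabla\sigma,\qquad E=\Theta+h(m_*+kz),$$
$$\mathcal B(u,v)=h^2\langle\nabla_\alpha u,\nabla_{\bar\alpha}v\rangle+h\gamma\langle u,v\rangle_{\partial\Omega}-E\langle u,v\rangle .$$
Inner products are linear in the first slot. The original problem, at energy $bE$, corresponds to
$$\alpha=\theta/L,\qquad\theta=2\pi\Phi+L\xi\sqrt b .\tag{3.1}$$
If $\int(\alpha_1-\alpha_2)\in2\pi\mathbb Z$, multiplication by $\exp\big(i\int_0^\sigma(\alpha_1-\alpha_2)\big)$ makes the two problems similar. So only $\int\alpha$ modulo $2\pi$ matters.

In this section $M'$ is an arbitrary fixed number, constants depend on it, $h$ is small, and
$$|z|\le M',\qquad\|\alpha^{(j)}\|_\infty\le M'\hbar^{-1-j}\quad(j=0,1,2).\tag{3.2}$$
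Write
$$P=h(D-\alpha),\quad\tilde P=h(D-\bar\alpha)=P^*,\quad\epsilon=h\kappa,\quad a=1+\epsilon\tau,\quad\hat u(s,\tau)=(ha)^{1/2}u(s,h\tau),$$
and $\{r\tilde P\}=\frac12(r\tilde P+\tilde Pr)$ for a function $r$.

For smooth $v$ supported in the collar, a change of variables gives $\mathcal B(u,v)=\langle\hat u,(\mathcal Q-\bar E)\hat v\rangle_{ds\,d\tau}$, where
$$\mathcal Q=\mathfrak h-x^2+\frac\epsilon2\delta_0-\frac{\epsilon^2}{4a^2}+\big(\{a^{-1}\tilde P\}-aY\big)^2,\qquad Y=a^{-2}\big(x+\tfrac12\epsilon\tau^2\big).$$
The square equals $\tilde Pa^{-2}\tilde P-2\{Y\tilde P\}+a^2Y^2$ plus a function of size $O(h^3\tau)$. Taylor's formula in $\epsilon$ gives
$$\mathcal Q=\mathfrak h-2x\tilde P+\tilde P^2+\epsilon W_1+\{\epsilon\tilde P\}W_{11}+\epsilon^2W_2+\mathcal R,\tag{3.3}$$
$$\mathcal R=h\tilde Pr_2\tilde P+h^2\{r_1\tilde P\}+h^3r_0,\qquad|r_j|\le C(1+\tau)^5 .$$
The same change of variables shows that
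$$\|(1+\tau)^{-1}P\hat u\|+\|\partial_\tau\hat u\|+\|\hat u(\cdot,0)\|\le C\|u\|_{\mathcal V}.\tag{3.4}$$

Fix a cut-off $\chi(t)$ supported in the collar and equal to $1$ near $0$. Let $\varphi_h$ be $\chi(h\tau)\varphi(\tau)$, normalized in $L^2$. Define an isometry $J:L^2(\mathbb T)\to L^2(\Omega)$ by $\widehat{Jf}=f\varphi_h$. Then $\mathcal V=JH^1(\mathbb T)\oplus\mathcal V^\perp$, where $\mathcal V^\perp=\mathcal V\cap\ker J^*$. The gauge transformations above respect this splitting.

Put $\mathcal Xw=\int x\varphi_h\hat w\,d\tau$. For $w\in\mathcal V^\perp$, formula (3.3), with the two slots interchanged, and (3.4) give
$$\mathcal B(Jf,w)=-2\langle Pf,\mathcal Xw\rangle+O(h)\big(\|Pf\|+\|f\|\big)\|w\|_{\mathcal V}.\tag{3.5}$$

### 3.2 Coercivity

**Lemma 8.** If $\alpha$ and $z$ are real and $u=Jf+w$ with $w\in\mathcal V^\perp$, then
$$\mathcal B(u,u)\ge c\big(\|Pf\|^2+\|w\|_{\mathcal V}^2\big)+kh\int(V-z)|f|^2-Ch^2\|f\|^2 .$$

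*Proof.* We first show that
$$\mathcal B(w,w)-4\|\mathcal Xw\|^2\ge c\|w\|_{\mathcal V}^2.\tag{3.6}$$
Take a partition $\chi_1^2+\chi_2^2=1$ at scale $h^{-1/4}$ in $\tau$, with $\chi_1=1$ for $\tau\le h^{-1/4}$ and $\chi_1=0$ for $\tau\ge2h^{-1/4}$. The IMS localization error is $O(h^{1/2})\|w\|^2$.

The function $\chi_2w$ vanishes near $\partial\Omega$, so the Landau bound gives $\mathcal B(\chi_2w,\chi_2w)\ge(1-E)\|\chi_2w\|^2$.

On $\operatorname{supp}\chi_1$, both $\epsilon\tau$ and $\epsilon\tau^2$ are $O(h^{1/2})$. Hence
$$\mathcal B(\chi_1w,\chi_1w)=\langle(\mathfrak h_{\xi+P}-\Theta)\chi_1\hat w,\chi_1\hat w\rangle+o(1)\|w\|_{\mathcal V}^2.$$
Let $f_1=\int\varphi\chi_1\hat w\,d\tau=\int(\varphi\chi_1-\varphi_h)\hat w\,d\tau$. By (3.4), $\|f_1\|+\|Pf_1\|=O(h^\infty)\|w\|_{\mathcal V}$. Diagonalize $P$ and apply Lemma 7 to $\chi_1\hat w-f_1\varphi$.

Adding the two pieces, the left side of (3.6) is at least $c\|w\|^2-o(1)\|w\|_{\mathcal V}^2$. By the trace inequality it is also at least $\frac14\|w\|_{\mathcal V}^2-C\|w\|^2$. A convex combination proves (3.6).

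Next, (3.3) and Lemma 6 give
$$\mathcal B(Jf,Jf)=\|Pf\|^2+kh\int(V-z)|f|^2+O\big(h\|Pf\|^2+h\|Pf\|\|f\|+h^2\|f\|^2\big).$$
Combine this with (3.5) and (3.6). Apart from the potential term, the main terms are bounded below by
$$\|Pf-2\mathcal Xw\|^2+c\|w\|_{\mathcal V}^2\ge c'\big(\|Pf\|^2+\|w\|_{\mathcal V}^2\big).$$
Young's inequality absorbs the errors at the cost of $Ch^2\|f\|^2$. ∎

### 3.3 The Schur complement

For complex $(\alpha,z)$, the quantity $\operatorname{Re}\mathcal B(u,u)$ differs by $O(h)\|u\|^2$ from its value at $(\operatorname{Re}\alpha,\operatorname{Re}z)$. So $\mathcal B$ is coercive on $\mathcal V^\perp$. For $f\in H^1(\mathbb T)$ there is thus a unique $w_f\in\mathcal V^\perp$ such that $u_f=Jf+w_f$ satisfies $\mathcal B(u_f,\mathcal V^\perp)=0$. Define
$$\mathcal S(f,g)=\mathcal B(u_f,Jg),\qquad\text{so that}\quad\mathcal B(u_f,v)=\mathcal S(f,J^*v)\quad(v\in\mathcal V).$$
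The map $f\mapsto u_f$ identifies the kernels of $\mathcal S$ and $\mathcal B$. Lemma 8 gives
$$\operatorname{Re}\mathcal S(f,f)\ge c\|Pf\|^2-Ch\|f\|^2.\tag{3.7}$$
Hence $\mathcal S:H^1\to H^{-1}$ is Fredholm of index zero. It depends holomorphically on $\alpha$ and $z$.

Set
$$|f|_1=\|Pf\|+h\|f\|,\qquad|g|_3=\|\tilde P^3g\|+h\|\tilde P^2g\|+h\|\tilde Pg\|+h^2\|g\| .$$

**Lemma 9.** For $f\in H^1$ and $g\in H^3$, with errors $O(|f|_1|g|_3)$,
$$\mathcal S(f,g)=k\big\langle f,\big[(\tilde P-\mathcal C_0\epsilon)^2+\mathcal C_1\epsilon^2+h(V-\bar z)+2\mathcal C_2\tilde P^3\big]g\big\rangle,\tag{3.8}$$
$$\mathcal S(f,\tilde Pg)=k\big\langle f,\big[\tilde P^3+h(V-\bar z)\tilde P\big]g\big\rangle.\tag{3.9}$$

*Proof.* By density we may take $g$ smooth. By (3.5), $\|w_f\|_{\mathcal V}\le C|f|_1$.

Call a term *negligible* if its pairing with $\hat u_f$ is $O(|f|_1|g|_3)$. Suppose $\|G\|_{L^2(\mathbb T)}\le C|g|_3$ and $\psi(s,\tau)$ is uniformly rapidly decreasing in $\tau$.

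- By (3.4), $\tilde P(G\psi)$ and $hG\psi$ are negligible.
- If $\psi=\psi(\tau)$ is orthogonal to $\varphi$, then $G\psi$ is negligible, because it pairs only with $w_f$. Here $\psi$ may contain a multiple of $\delta_0$.

The test functions below are multiplied by $\chi(h\tau)$. This causes only $O(h^\infty)$ errors, which we omit.

Put $e=\bar E-\Theta=O(h)$ and $(g_0,g_1,g_2,g_3)=(g,\tilde Pg,\tilde P^2g,\epsilon g)$. The following quantities are $O(|g|_3)$:
$$h\|\tilde Pg_i\|+h^2\|g_i\|\quad(i\ge0),\qquad h\|g_i\|\quad(i\ge1),\qquad\|\tilde Pg_i\|\quad(i\ge2).$$
Also $[\tilde P,\epsilon]=O(h^2)$. Hence the following terms are negligible:

- $\mathcal R(g_i\varphi_j)$, for all $i$;
- $(\{\epsilon\tilde P\}W_{11}+\epsilon^2W_2)g_i\varphi_j$, for $i\ge1$;
- $eg_i\varphi_j$, for $i,j\ge1$;
- $\tilde P^2g_i\varphi_j$, for $i\ge2$;
- $\epsilon g_2W_1\varphi_j$. For this term, first project $W_1\varphi_j$ onto $\varphi$, then write $\epsilon g_2=\tilde P(\epsilon g_1)+O(h^2)g_1$.

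Take $\hat v=\sum_{i=0}^3g_i\varphi_i$, so that $J^*v=g$ up to the omitted errors. By (2.1), (3.3) and Lemma 6, modulo negligible terms,
$$\begin{aligned}(\mathcal Q-\bar E)\hat v\equiv{}&(k\tilde P^2+\mathcal C\epsilon-e)g\,\varphi+\tilde P^3g\,(\varphi_1-2x\varphi_2)+\epsilon^2g\,(W_2\varphi+W_1\varphi_3)\\&+\epsilon\tilde Pg\,W_1\varphi_1-2\tilde P(\epsilon g)\,x\varphi_3+\{\epsilon\tilde P\}g\,W_{11}\varphi .\end{aligned}$$
In every term after the first, the factor depending on $s$ has norm $O(|g|_3)$. We may therefore project the factor depending on $\tau$ onto $\varphi$. Note that
$$-2\langle x\varphi_3,\varphi\rangle=\langle W_1\varphi,\varphi_1\rangle,\qquad \mathcal C\epsilon-e=kh(V-\bar z).$$
Lemma 6 and (2.2) now give (3.8).

For $\hat v=g_1\varphi+g_2\varphi_1$, the same rules give
$$(\mathcal Q-\bar E)\hat v\equiv\tilde P^3g\,(\varphi-2x\varphi_1)+\epsilon g_1W_1\varphi-eg_1\varphi\equiv(k\tilde P^2+\mathcal C\epsilon-e)g_1\,\varphi.$$
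This is (3.9). ∎

## 4. Proof of Theorem 1

Take $\alpha$ as in (3.1), with $\theta$ reduced modulo $2\pi$. The operator $h^2\mathsf H_b-hm_*$ is unitarily equivalent to
$$A=k\big[(P-\mathcal C_0\epsilon)^2+\mathcal C_1\epsilon^2+hV\big]\ge-Ch^2.$$
Let $\delta^2=h^2+\|V''\|_\infty^{1/2}h^{3/2}$. Take $j$ disjoint bump functions of width comparable to $h/\delta$ next to a zero of $V$. They show that the $j$-th eigenvalue of $A$ is $O(\delta^2)$. It therefore suffices to consider real $z$ with $h|z|\le C_j\delta^2$.

Let $X$ be the spectral subspace $\{A\le\Lambda\delta^2\}$, where $\Lambda$ is a large constant. We claim that every unit vector $g\in X$ satisfies
$$\|Pg\|\le C\delta,\qquad\|P^2g\|+\|P^3g\|\le C\delta^2.\tag{4.1}$$
The first bound follows from $V\ge0$. It implies $\|(P^2+hV)g\|\le C\delta^2$. Moreover,
$$2h\operatorname{Re}\langle P^2g,Vg\rangle=2h\int V|Pg|^2-h^3\int V''|g|^2\ge-\delta^4,$$
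so $\|P^2g\|\le C\delta^2$. Finally, apply $P$ to the formula for $Ag$. Since $Ag\in X$, this gives $\|P^3g\|\le C(\|PAg\|+h\delta)\le C\delta^2$.

Write $f=g+f'$ with $g\in X$ and $f'\perp X$. Use (3.8) and (4.1), moving one $P$ to the first slot in the cubic term:
$$\mathcal S(g,g)=\langle(A-khz)g,g\rangle+O(\delta^3)\|g\|^2,\qquad|\mathcal S(f',g)|\le C\delta^2|f'|_1\|g\| .$$
Lemma 8 gives, with constants independent of $\Lambda$,
$$\mathcal S(f',f')\ge c\|Pf'\|^2+c\langle Af',f'\rangle-C\delta^2\|f'\|^2 .$$
For large $\Lambda$ this is at least $c'|f'|_1^2$. Consequently
$$\mathcal S(f,f)\ge\langle(A-khz-C\delta^3)g,g\rangle+\tfrac12c'|f'|_1^2 .$$

The negative index of $\mathcal S$ thus lies between the numbers of eigenvalues of $A$ below $khz-C\delta^3$ and below $khz+C\delta^3$. It equals the negative index of $\mathcal B$, because $\mathcal B$ is positive on $\mathcal V^\perp$. Hence $\mu_j=\Theta b+e_j+O(b\delta^3)$, which is the theorem. ∎

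In particular, $\mu_j$ corresponds to $z=O(\hbar)$.

## 5. Hill's equation at complex flux

The resolvent at complex flux can be exponentially large in a poorly chosen gauge. The next lemma constructs a gauge that avoids this loss.

**Lemma 10.** Let $|z|\le M'$ and $z\notin\Sigma$. Write $\Delta^H(z)=\cos p$ with $\operatorname{Im}p>0$, and let $\eta=\eta(z)$.

(a) $\operatorname{Im}p\ge L/(8\eta)$.

(b) Let $|\tilde\theta|\le M'/\hbar$, and suppose $\delta:=\min\{1,\operatorname{dist}(\tilde\theta,\pm p+2\pi\mathbb Z)\}>0$. There is a smooth $\tilde\alpha$ with $\int\tilde\alpha=\tilde\theta$ and $\|\tilde\alpha^{(j)}\|_\infty\le C\hbar^{-1-j}$ for $j\le2$, such that the operator
$$\mathsf K=\hbar^2(D-\tilde\alpha)^2+V-z\quad\text{on }L^2(\mathbb T)$$
satisfies $\|\mathsf K^{-1}\|\le C\eta/(h\delta)$.

*Proof.* Put $r=|z|+d$. Every self-adjoint $H'$ with spectrum in $\Sigma$ satisfies
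$$\|(H'+r)(H'-z)^{-1}\|\le2r/d.\tag{5.1}$$

(a) The operator $\hbar^2(D+p/L)^2+V-z$ has a kernel on $\mathbb T$. Compare it with $H'-z$, where $H'=\hbar^2(D+\operatorname{Re}p/L)^2+V$. Multiply the difference on both sides by $(H'+r)^{-1/2}$. The result has norm at most $2y+y^2$, where $y=\hbar\operatorname{Im}p/(L\sqrt r)$. By (5.1) and a Neumann series, $y\le d/(8r)$ is impossible. This proves (a).

(b) Let $\psi_\pm$ solve $H\psi=z\psi$ with
$$\psi_\pm(s+L)=e^{\pm ip}\psi_\pm(s),\qquad\hbar(\psi_+\psi_-'-\psi_+'\psi_-)=1.$$
For $s\ge s'$, the kernel of $(H-z)^{-1}$ is $\hbar^{-1}\psi_+(s)\psi_-(s')$. Since $V\ge0$, we have $|u(s)|^2\le(2\hbar\sqrt r)^{-1}\langle(H+r)u,u\rangle$. Together with (5.1), this bounds the kernel by $\sqrt r/(\hbar d)=\eta/h$.

Define the monotone functions
$$n_+(s)=\sup_{s'\ge s}|\psi_+(s')|,\qquad n_-(s)=\sup_{s'\le s}|\psi_-(s')| .$$
The kernel bound says $n_+n_-\le\eta/\hbar$. Since $|\psi_\pm''|\le C\hbar^{-2}|\psi_\pm|$, Landau's inequality $\|\psi'\|_\infty^2\le4\|\psi\|_\infty\|\psi''\|_\infty$ on half-lines gives $|n_\pm'|\le Cn_\pm/\hbar$.

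Thus $\frac12\log(n_-/n_+)$ is nondecreasing and $C/\hbar$-Lipschitz. Mollify it at scale $\hbar$, which changes it by $O(1)$, and call the result $\rho$. Then $\rho'\ge0$ is periodic, and
$$\int_0^L\rho'=\operatorname{Im}p,\qquad|\rho^{(j)}|\le C_j\hbar^{-j}\quad(j\ge1),\qquad|\psi_\pm|\le C(\eta/\hbar)^{1/2}e^{\mp\rho}.$$

Take $\operatorname{Re}\tilde\alpha=\operatorname{Re}\tilde\theta/L$ and $\operatorname{Im}\tilde\alpha=c_1\rho'+c_2$. Here $c_1$ is the point of $[-1,1]$ nearest to $\operatorname{Im}\tilde\theta/\operatorname{Im}p$, and the constant $c_2$ is fixed by $\int\tilde\alpha=\tilde\theta$. With this choice, neither of the functions $\rho'\pm\operatorname{Im}\tilde\alpha$ changes sign.

Direct differentiation shows that
$$\hbar\,\mathsf K^{-1}F(s)=\int_{s-L}^s\frac{\psi_+(s)\psi_-(s')e^{i\int_{s'}^s\tilde\alpha}}{1-e^{i(p+\tilde\theta)}}F(s')\,ds'+\int_s^{s+L}\frac{\psi_-(s)\psi_+(s')e^{i\int_{s'}^s\tilde\alpha}}{1-e^{i(p-\tilde\theta)}}F(s')\,ds' .$$
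The numerators are bounded by $C\eta/\hbar$ times, respectively,
$$\exp\Big(-\int_{s'}^s(\rho'+\operatorname{Im}\tilde\alpha)\Big)\qquad\text{and}\qquad\exp\Big(-\int_s^{s'}(\rho'-\operatorname{Im}\tilde\alpha)\Big).$$
By the sign property, these are at most $\max(1,|e^{i(p\pm\tilde\theta)}|)$. Since
$$\frac{\max(1,|e^{i(p\pm\tilde\theta)}|)}{|1-e^{i(p\pm\tilde\theta)}|}\le \frac C\delta,$$
the kernel of $\mathsf K^{-1}$ is $O(\eta/(h\delta))$. ∎

## 6. Proof of Theorem 2 and Corollary 3

We work on $|z|\le4M$. Put $\|g\|_{(n)}=\sum_{j\le n}\|(\hbar D)^jg\|$. Under (3.2),
$$|f|_1|g|_3\le Ch^2\|f\|_{(1)}\|g\|_{(3)}.$$
Write $\mathcal S(\theta,z)$ for the Schur complement with $\alpha=\theta/L$, where $\theta$ is now complex. Call $\theta$ a *root* if it is not invertible.

We use a standard fact about holomorphic families of Fredholm operators of index zero. Locally, up to invertible holomorphic factors, such a family is the direct sum of the identity and a finite square matrix. The order of vanishing of this matrix's determinant in one variable does not depend on the reduction [GS]. This order is the multiplicity of a root.

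**Step 1: there are exactly two roots.** Fix $T$ with $T^2=2(\|V\|_\infty+4M)$. For $0\le\nu\le1$ let
$$\mathcal S_\nu=(1-\nu)kP^2+\nu\mathcal S.$$
It satisfies (3.7). By gauge invariance, its roots and their multiplicities are defined on the cylinder
$$Z=\{\theta\in\mathbb C/2\pi\mathbb Z:\ |\operatorname{Im}\theta|\le TL/\hbar\}.$$

Suppose $\theta\in\partial Z$ and $\mathcal S_\nu f=0$ with $\|f\|=1$. By (3.7), $\|f\|_{(1)}\le C$. Here $\tilde P$ is a Fourier multiplier of modulus at least $T\hbar$. So $g=\tilde P^{-2}f$ satisfies $\|g\|\le(T^2h)^{-1}$ and $\|g\|_{(3)}\le C/h$. By (3.8),
$$0=k^{-1}\mathcal S_\nu(f,g)=1+\nu h\langle f,(V-\bar z)g\rangle+O(\hbar).$$
The middle term has modulus at most $\frac12$, a contradiction.

So no root lies on $\partial Z$. By the argument principle for the local determinants, the number of roots in $Z$ is finite and independent of $(\nu,z)$. For $\nu=0$ there is one double root, $\theta=0$. Hence $\mathcal S$ has exactly two roots $\theta_\pm(z)$ in $Z$.

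**Step 2: the cosine law.** By the argument principle, the symmetric functions of $e^{i\theta_\pm(z)}$ are holomorphic in $z$. Choose a holomorphic $\Psi$ with $e^{-2i\Psi}=e^{i(\theta_++\theta_-)}$, and put $\Delta_b=\frac12e^{i\Psi}(e^{i\theta_+}+e^{i\theta_-})$. Then
$$(e^{i\theta}-e^{i\theta_+})(e^{i\theta}-e^{i\theta_-})=2e^{i(\theta-\Psi)}\big(\cos(\theta+\Psi)-\Delta_b\big).$$
With (3.1), this gives (1.2) for $\Psi_b=L\xi\sqrt b+\Psi$.

We have $\mathcal S(\theta,z)^*=\mathcal S(\bar\theta,\bar z)$. For real $z$ the pair of roots is therefore invariant under conjugation, so $\Psi$ and $\Delta_b$ are real.

By Weierstrass preparation in $\theta$, each local determinant equals $\cos(\theta+\Psi)-\Delta_b$ times a nonvanishing function. At real $(\theta,z)$, the form $\partial_z\mathcal S(f,f)=-kh\|u_f\|^2$ is definite. So the determinant vanishes in $z$ to order exactly $\dim\ker\mathcal S$. This proves assertion 1.

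There is no real root when $z\notin\mathbb R$, by self-adjointness. There is none when $z\le-\frac12$, by Lemma 8. These values of $z$ form a connected set, so on it there is one root in each half of $Z$. Using conjugation symmetry for the remaining real $z$, we can always label the roots so that
$$\operatorname{Im}\theta_+\ge0\ge\operatorname{Im}\theta_-.\tag{6.1}$$

**Step 3: locating the roots.** Put $\beta_z=\mathcal C_0\kappa+\mathcal C_2(V-z)$. Subtract $2\mathcal C_2$ times (3.9) from (3.8). The cubic terms cancel, and completing the square gives
$$\mathcal S\big(f,(1-2\mathcal C_2\tilde P)g\big)=kh\langle f,\mathsf K^*g\rangle+O\big(h^2\|f\|_{(1)}\|g\|_{(3)}\big),\tag{6.2}$$
where $\mathsf K=\hbar^2(D-\alpha-\beta_z)^2+V-z$.

Let $z\notin\Sigma$, and let $\theta\in Z$ be a root, represented with $|\operatorname{Re}\theta|\le\pi$. Put $\tilde\theta=\theta+\int\beta_z$, and define $\delta$ as in Lemma 10. We claim that $\delta\le C\eta$.

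We may assume $\delta>0$. Take $\tilde\alpha$ from Lemma 10 and set $\alpha=\tilde\alpha-\beta_z$. Then $\alpha$ satisfies (3.2) for a fixed $M'$, and $\int\alpha=\theta$. By gauge invariance there is a unit vector $f\in\ker\mathcal S$ for this $\alpha$. By (3.7), $\|f\|_{(1)}\le C$.

Let $g=(\mathsf K^*)^{-1}f$. The differential equation for $g$ and Lemma 10 give
$$\|g\|_{(3)}\le C\big(\|f\|_{(1)}+\|g\|\big)\le C\big(1+\eta/(h\delta)\big).$$
Then (6.2) yields $1\le Ch+C\eta/\delta$, which proves the claim.

If $\eta$ is small, $\operatorname{Im}p$ is large by Lemma 10(a), while $\int\beta_z=O(1)$. So (6.1) decides the signs. For a sufficiently small $\eta_0$,
$$\theta_\pm+\int\beta_z=\pm p+O(\eta)\pmod{2\pi}\qquad\text{whenever }\eta(z)\le\eta_0.\tag{6.3}$$

**Step 4: the phase on the whole disc.** The function $F=\Psi-\int\beta_z$ is holomorphic and real on the real axis. By (6.3),
$$F\in\pi\mathbb Z+O(\eta)\qquad\text{where }\eta\le\eta_0.$$
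Since $\eta\le C\hbar/|\operatorname{Im}z|$, there is $C'$ such that
$$|\operatorname{Im}z|\,|\operatorname{Im}F(z)|\le C\hbar\tag{6.4}$$
for $|\operatorname{Im}z|\ge C'\hbar$. Also $|\operatorname{Im}F|\le C/\hbar$ everywhere, because $\theta_\pm\in Z$.

On the rectangle $|\operatorname{Re}z|\le3M$, $|\operatorname{Im}z|\le C'\hbar$, the maximum principle now gives
$$|\operatorname{Im}F|\le C+\frac C\hbar\,\frac{\operatorname{Re}\cosh(z/(C'\hbar))}{\cosh(3M/(C'\hbar))}.$$
The right side is bounded for $|\operatorname{Re}z|\le2M$. So (6.4) holds on the entire circle $|z|=2M$.

The Taylor coefficients $F_n$ of $F$ are real, and $|\sin nt|\le n|\sin t|$. Hence, for $n\ge1$,
$$(2M)^n|F_n|=\frac1\pi\Big|\int_0^{2\pi}\operatorname{Im}F(2Me^{it})\sin nt\,dt\Big|\le Cn\hbar .$$
Thus $F=F_0+O(\hbar)$ on $|z|\le M$. Evaluating at $z=iM$ shows that $F_0\in\pi\mathbb Z+O(\hbar)$.

Subtract that multiple of $\pi$ from $\Psi$, changing the sign of $\Delta_b$ if the multiple is odd. Then $\Psi=\int\beta_z+O(\hbar)$, which is assertion 2.

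Finally, $\hbar\le C\eta$. When $\eta\le\eta_0$, (6.3) and $\operatorname{Im}p\ge1$ give
$$\Delta_b=\cos(\theta_++\Psi)=\cos(p+O(\eta))=\Delta^H\,(1+O(\eta)).$$
This is assertion 3. ∎

### Proof of Corollary 3

(a) Let $z_1(\Phi)=O(\hbar)$ correspond to $\mu_1$. It is continuous on $\mathbb R/\mathbb Z$, and by (1.2) it takes each value at most twice. By the intermediate value theorem, it is strictly monotone on both arcs joining a minimum to a maximum.

Put $\vartheta(\Phi)=2\pi\Phi+\Psi_b(z_1(\Phi))$. Two distinct points $\Phi',\Phi''$ of the circle with the same value of $z_1$ satisfy $\vartheta(\Phi')+\vartheta(\Phi'')\in2\pi\mathbb Z$. Move them continuously from $\Phi_{\min}$ to $\Phi_{\max}$ and $\Phi_{\max}-1$, respectively. This shows that
$$\vartheta(\Phi_{\min})\in\pi\mathbb Z,\qquad\vartheta(\Phi_{\max})=\vartheta(\Phi_{\min})+\pi.$$

For real $z<\min z_1$, equation (1.2) has no real solution $\Phi$, so $|\Delta_b(z)|>1$. By assertion 3, $\Delta_b(-\frac12)>0$. Hence $\Delta_b(\min z_1)=1$, and $\vartheta(\Phi_{\min})\in2\pi\mathbb Z$. Assertion 2 now gives the stated locations.

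(b) The first case is $V\equiv0$. By Theorem 1, the oscillation tends to the width of the first band of $k(D^2+\mathcal C_1\kappa^2)$, which is positive.

Suppose $V\not\equiv0$. On the range of $z_1$, the function $\Delta_b$ passes from $1$ to $-1$. Since $|\Delta_b|=|\cos\frac{\theta_+-\theta_-}2|\le e^{TL/\hbar}$, Cauchy's estimate gives the lower bound.

For the upper bound we use an Agmon estimate. Take an arc $I$ with $\inf_IV>0$, and $\rho\in C_c^\infty(I)$ equal to $1$ on a subarc $I'$. Let $u$ be a normalized ground state at $\Phi_{\min}$, and write $\tilde u=e^{c\rho(\sigma)/\hbar}u=Jf+w$. Then
$$\mathcal B(\tilde u,\tilde u)=c^2h\,\|\rho'(\sigma)\tilde u\nabla\sigma\|^2\le Cc^2h\big(\|f\|_{L^2(I)}^2+\|w\|^2\big).$$
Outside $I$ we have $f=J^*u$. For small $c$, Lemma 8 with $z=O(\hbar)$ therefore gives $\|\tilde u\|_{\mathcal V}\le C$. Thus $u$ and $h\nabla_\alpha u$ are $O(e^{-c/\hbar})$ in $L^2(\sigma^{-1}(I'))$.

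Any other flux is obtained by adding to $\alpha$ a bounded real function supported in $I'$. Using $u$ as a trial state gives the upper bound. ∎

## 7. The sharp amplitude

### 7.1 Symmetry sectors

If $N\ge2$, take the origin at the centre of rotation, which lies inside $K$. The constructions of §3.1 are equivariant. The problem splits into $N$ sectors, consisting of the functions $e^{-2\pi im\sigma/L}v$ with $v$ rotation invariant and $0\le m<N$. Sector $m$ is equivalent to the invariant sector with flux $\Phi+m$.

Restrict §§3–6 to invariant functions and to $L/N$-periodic $\alpha,f,g$. The only change in the proofs is that $\mathbb T$ becomes $\mathbb R/L_0\mathbb Z$, where $L_0=L/N$.

So, for every $N\ge1$, the eigenvalues of sector $m$ with $z=O(\hbar)$ are the roots of
$$\Delta_b(z)=\cos\Big(\frac{2\pi(\Phi+m)+\phi_b}N+O(\hbar)\Big).\tag{7.1}$$
The $O(\hbar)$ term is holomorphic in $z$. The function $\Delta_b$ is independent of $m$ and $\Phi$. It satisfies assertion 3 of Theorem 2, with $\Delta^H$ now taken over the period $L_0$.

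Write $z=\hbar\omega\zeta$. The harmonic approximation [Si] says that, under (W), the $(n+1)$-th eigenvalue of $\hbar^2(D-\alpha)^2+V$ on $\mathbb R/L_0\mathbb Z$ corresponds to
$$\zeta=2n+1+O(\hbar^{1/5}).\tag{7.2}$$
Its proof, by IMS localization at scale $\hbar^{2/5}$, is uniform in real $\alpha$, since $\alpha$ can be gauged away near the well. Thus (7.2) locates the bands of $\Sigma$. By Theorem 1 it also holds for the $(n+1)$-th eigenvalue of each sector.

### 7.2 The Hill discriminant

The next lemma is a form of the classical band-width asymptotics; compare [Ha].

**Lemma 11.** Under (W), locally uniformly in $\zeta\in\mathbb C$,
$$e^{-S/\hbar}\Big(\frac{2\omega\ell^2}\hbar\Big)^{\zeta/2}\Delta^H(\hbar\omega\zeta)\longrightarrow G(\zeta):=\frac{\sqrt{\pi/2}}{\Gamma(\frac{1-\zeta}2)} .$$

*Proof.* Fix a large $R$, and put $s_R=R\sqrt{\hbar/\omega}$ and $U=V-z$.

*Outer region.* On $[s_R,L_0-s_R]$ we have $|z|\le V/2$. In the Liouville–Green variables $y_1=U^{1/4}\psi$ and $y_2=\hbar U^{-1/2}y_1'$, the equation reads
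$$y_1'=\hbar^{-1}\sqrt U\,y_2,\qquad y_2'=\hbar^{-1}\sqrt U\,y_1-\hbar U^{-1/4}(U^{-1/4})''y_1 .$$
The last coefficient has $L^1$ norm $O(\hbar/s_R^2)=O(R^{-2})$, and $\operatorname{Re}\sqrt U>0$. By Gronwall's inequality, the transfer matrix across this interval is
$$\mathsf T_{\rm out}=e^{\mathcal I}\big(\Pi+O(R^{-2})+o(1)\big),\qquad\Pi=\tfrac12\begin{pmatrix}1&1\\1&1\end{pmatrix},\qquad\mathcal I=\frac1\hbar\int_{s_R}^{L_0-s_R}\sqrt U .$$
Here $o(1)$ refers to $\hbar\to0$ with $R$ fixed. Expanding $\sqrt U=\sqrt V-z/(2\sqrt V)+O(\hbar^2V^{-3/2})$ gives
$$\mathcal I=S/\hbar-R^2+\zeta\log(s_R/\ell)+O(R^{-2})+o(1).$$

*Inner region.* Put $X=s\sqrt{\omega/\hbar}$. The transfer matrix $\mathsf T_{\rm in}$ from $-s_R$ to $s_R$, in the same variables, converges to the corresponding matrix $\mathsf T_R$ of $\psi''=(X^2-\zeta)\psi$ on $[-R,R]$. The Gronwall estimate on $R_0\le|X|\le R$, with $R_0$ fixed, gives $\|\mathsf T_R\|\le Ce^{R^2}|R^{-\zeta}|$.

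By [DLMF, 12.9.1 and 12.2.11], this equation has a solution
$$\mathsf U(X)=(\sqrt2X)^{(\zeta-1)/2}e^{-X^2/2}\big(1+O(X^{-2})\big)\qquad(X\to+\infty),$$
and the Wronskian of $\mathsf U(X)$ and $\mathsf U(-X)$ is $2\sqrt\pi/\Gamma(\frac{1-\zeta}2)$. The asymptotic expansion may be differentiated.

Put $d_R=R^{1/2}(\sqrt2R)^{(\zeta-1)/2}e^{-R^2/2}$. Up to relative errors $O(R^{-2})$, the vector $(y_1,y_2)$ of $\mathsf U(X)$ at $R$ is $d_R(1,-1)$, and that of $\mathsf U(-X)$ at $-R$ is $d_R(1,1)$. The determinant of two solution vectors at the same point is their Wronskian. Hence
$$2d_R^2\operatorname{tr}(\Pi\mathsf T_R)=\frac{2\sqrt\pi}{\Gamma(\frac{1-\zeta}2)}+O(R^{-2}),$$
that is,
$$\operatorname{tr}(\Pi\mathsf T_R)=e^{R^2}(\sqrt2R)^{-\zeta}\big(2G(\zeta)+O(R^{-2})\big).$$
Insert these estimates into $2\Delta^H=\operatorname{tr}(\mathsf T_{\rm out}\mathsf T_{\rm in})$. Let $\hbar\to0$, and then $R\to\infty$. ∎

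### 7.3 Proof of Theorem 4

Put
$$G_b(\zeta)=e^{-S/\hbar}(2\omega\ell^2/\hbar)^{\zeta/2}\Delta_b(\hbar\omega\zeta).$$
On the circle $|\zeta-2n-1|=1$, (7.2) gives $\eta=O(\hbar^{1/2})$. By Theorem 2 and Lemma 11, $G_b\to G$ uniformly on this circle, and hence inside it.

So $G_b$ has exactly one zero $\zeta_b$ in this disc. It is real, independent of $\Phi$, and tends to $2n+1$. Define $\mu^{(n)}(b)=\Theta b+m_*\sqrt b+k\omega b^{1/4}\zeta_b$.

Let $\zeta$ correspond to the $(n+1)$-th eigenvalue of sector $m$. By (7.2), $\hbar^{-\zeta/2}=\hbar^{-n-1/2}(1+o(1))$. Equation (7.1) then becomes
$$(\zeta-\zeta_b)\big(G'(2n+1)+o(1)\big)=e^{-S/\hbar}\Big(\frac{2\omega\ell^2}\hbar\Big)^{n+\frac12}\Big[\cos\frac{2\pi(\Phi+m)+\phi_b}N+o(1)\Big].$$
We have $G'(2n+1)=-\frac12(-1)^nn!\sqrt{\pi/2}$. Multiplying by $k\omega b^{1/4}$ proves the theorem.

Near a value of $\gamma$ where (W) holds, $V$ varies only by a smooth positive factor. So the estimates are locally uniform in $\gamma$. ∎

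### 7.4 Proof of Corollary 5

By the variational definitions, $\gamma_\Phi=-\lambda(b,\Phi)/\sqrt b$ is the smallest $\gamma$ with $\mu_1\ge0$, and $\mu_1=0$ there. Theorem 1 gives $\mu_1/b=\Theta+hm_*+O(\hbar^3)$, locally uniformly in $\gamma$. Hence
$$\gamma_\Phi=-\hat\alpha-c_*h\min\kappa+O(\hbar^3),\qquad c_*=\tfrac13(1+\hat\alpha^2).\tag{7.3}$$

The functions $\gamma\mapsto\mu_1/b$ are concave and converge to $\Theta$, uniformly in $\Phi$. Their difference quotients between points tending to $-\hat\alpha$ therefore tend to $q=\Theta'(-\hat\alpha)$. Let $\gamma_0$ be the value of $\gamma_\Phi$ at $\Phi=0$. Then
$$\begin{aligned}\mu_1(\Phi,\gamma_0)-\mu_1(0,\gamma_0)&=\mu_1(\Phi,\gamma_0)-\mu_1(\Phi,\gamma_\Phi)\\&=(q+o(1))\sqrt b\,\big(\lambda(b,\Phi)-\lambda(b,0)\big).\end{aligned}$$

Apply Theorem 4 with $n=0$ to the left side. By (7.3), $S(\gamma_0)b^{1/4}=S(-\hat\alpha)b^{1/4}+o(1)$. Since $k/q=\hat\alpha$ at $\gamma=-\hat\alpha$, this gives the stated amplitude.

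It remains to compute the phase. The relation $\xi^2=\Theta+\gamma^2$, which is $\mathfrak d=0$ in Lemma 6, gives $\xi'=q/(2\hat\alpha)-1$ at $-\hat\alpha$. Also $Lc_*\min\kappa=2\pi c_*-\hat\alpha\int_0^L V$. With all coefficients evaluated at $-\hat\alpha$, (7.3) yields
$$\phi_b(\gamma_0)=L\hat\alpha\sqrt b+2\pi(\mathcal C_0-c_*\xi')+(\mathcal C_2+\hat\alpha\xi')\int_0^LV+o(1).$$
Finally,
$$\mathcal C_0-c_*\xi'=\frac{2\hat\alpha^2-1}6,\qquad\mathcal C_2+\hat\alpha\xi'=\frac{1-2\hat\alpha^2}{6\hat\alpha}.$$
Thus $\phi_b(\gamma_0)=\phi_b^{\rm St}+o(1)$. ∎
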